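\documentclass[10pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Cof}{\mathfrak{C}}
\newcommand{\Fib}{\mathfrak{F}}
\newcommand{\Weq}{\mathfrak{W}}
\newcommand{\ACof}{\mathfrak{C}^{\sim}}
\newcommand{\AFib}{\mathfrak{F}^{\sim}}
\newcommand{\Lmap}{\mathfrak{L}}
\newcommand{\Rmap}{\mathfrak{R}}
\newcommand{\push}[1]{{#1}_{!}}
\newcommand{\pull}[1]{{#1}^{\ast}}
\newcommand{\pushfact}[1]{{#1}_{\triangleright}}
\newcommand{\pullfact}[1]{{#1}^{\triangleleft}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
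\newtheorem{definition}[theorem]{Definition}

\title{\sffamily On Quillen bifibrations and a 3-out-of-4 property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In this article, we give a short proof of the theorem of Cagne and
  Melli\`es which says exactly when model structures on the basis and
  on the fibers of a Grothendieck bifibration assemble into one on the
  total category. We show that two nested weak factorization systems
  form a model structure if and only if, in every commutative square
  with two parallel cofibrations and two parallel fibrations, three
  acyclic sides force the fourth to be acyclic. In a bifibration, such
  a square yields a square in the basis and a pentagon in one fiber,
  and it remains only to apply 2-out-of-3 in these two places. The
  proof is self-contained and uses no limits or colimits.
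\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we return to the Grothendieck construction for model
structures. The data are a bifibration $p:\E\to\B$, a model structure
on the basis~$\B$ and a model structure on each fiber~$\E_A$, for
which all the adjunctions $\push u\dashv\pull u$ are Quillen. They
determine natural candidates for the cofibrations and fibrations
of~$\E$, called \emph{total}. Cagne and Melli\`es
\cite[Theorem~4.2]{CM} proved that these candidates belong to a model
structure precisely when two conditions hold, \emph{homotopical
conservativity} (hCon) and \emph{homotopical Beck--Chevalley} (hBC).
Our purpose is to give a simpler proof of their result, which is
stated in full as theorem~\ref{thm:main} below.

\paragraph{Weak equivalences and triangles.}
The two weak factorization systems on~$\E$ are easy to obtain. The
weak equivalences must then be the maps which factor as a total
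acyclic cofibration followed by a total acyclic fibration, and the
difficulty is their 2-out-of-3 property. Each weak equivalence comes
with a factorization of its own, and so is tested in a fiber of its
own. To treat a commutative triangle, the proof in \cite{CM} first
shows that the test does not depend on the factorization, by
transporting it from one fiber to another.

\paragraph{Acyclic maps and squares.}
No such choice arises for a total cofibration or fibration. Its
acyclicity is read on its image in the basis and on one canonical map
in a fiber. We therefore replace 2-out-of-3 by an axiom about
cofibrations and fibrations only. Call \emph{mixed square} a
commutative square
\begin{equation}\label{eq:mixed}
  \begin{tikzcd}
    X \ar[r,"q"] \ar[d,"i"'] & Y \ar[d,"j"] \\
    X' \ar[r,"r"'] & Y'
  \end{tikzcd}
  \qquad\text{with $i,j$ cofibrations and $q,r$ fibrations.}
\end{equation}
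The \emph{3-out-of-4 property} says that if three sides of a mixed
square are acyclic, then so is the fourth. We show that it
characterizes model structures among nested pairs of weak
factorization systems, on any category
(proposition~\ref{prop:criterion}).

This axiom has the same shape as the Beck--Chevalley condition. A
mixed square of~$\E$ induces a commutative pentagon in a single fiber.
One edge is the Beck--Chevalley map, a weak equivalence by (hBC). By
(hCon), the other four edges detect the acyclicity of the four sides.
So 3-out-of-4 in~$\E$ comes down to 2-out-of-3 in that fiber.

\subsection{Related works}

Model structures on bifibred categories go back to Roig \cite{Roig},
whose theorem was corrected by Stanculescu \cite{Stan}. Harpaz and
Prasma \cite{HP} gave other sufficient conditions. The necessary and
sufficient conditions are due to Cagne and Melli\`es, and theirs is
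the only earlier proof of the full theorem that we know. We keep their
vocabulary and, in condensed form, the easy parts of their argument:
Stanculescu's construction of the weak factorization systems, and the
necessity of the two conditions. The computation behind our pentagon
also occurs in the proof of \cite[Proposition~4.11]{CM}.

Nested weak factorization systems are called \emph{intertwined} in
\cite{CM}, and underlie the \emph{premodel categories} of Barton
\cite{Barton}. The idea of deducing 2-out-of-3 from conditions on
acyclic cofibrations and fibrations is found in the work of Sattler
\cite[\S2]{Sattler}, of Cavallo and Sattler \cite[\S3]{CS}, and of Di,
Li and Liang \cite{DLL}. Proposition~\ref{prop:criterion} belongs to
this family. What we believe to be new is the single self-dual
condition on squares, together with its use for bifibrations.

\paragraph{Plan of the paper.}
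Section~\ref{sec:liminaries} sets up the notation, the pentagon and
the weak factorization systems. Section~\ref{sec:criterion} proves the
3-out-of-4 criterion, and section~\ref{sec:main} proves the theorem.
Section~\ref{sec:illustration} recovers the description of the weak
equivalences and compares the argument with earlier ones.

\paragraph{Convention.}
As in \cite{CM}, a category with a model structure is not assumed to
have any limits or colimits. Citations serve for attribution only; no
proof below depends on them. Numbered references to \cite{CM} follow
its arXiv version of September 2017.

\section{Liminaries}
\label{sec:liminaries}

\subsection{Grothendieck bifibrations}

Let $p:\E\to\B$ be a functor. A map $f$ of $\E$ is said to be
\emph{above} $p(f)$, and is \emph{vertical} when $p(f)$ is an
identity. The maps above the identity of~$A$ form the \emph{fiber}
$\E_A$. A map $f:X\to Y$ above $u$ is \emph{cocartesian} if, for every
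$g:X\to Z$ and every $w$ with $p(g)=wu$, there is exactly one $h$
above $w$ with $hf=g$. \emph{Cartesian} maps are defined dually.

Throughout the paper, $p$ is a \emph{bifibration}: for each
$u:A\to B$, each $X\in\E_A$ and each $Y\in\E_B$, we are given a
cocartesian map and a cartesian map
\[
  \lambda:X\to\push u X,\qquad \rho:\pull u Y\to Y
\]
above~$u$. We leave their indices to the context. Other choices would
differ by vertical isomorphisms and affect none of the statements
below, so we take $\lambda$ and $\rho$ to be identities when $u$ is
one.

The two universal properties, applied in turn, give the following
principle.
\begin{itemize}[leftmargin=3.5em]
\item[(U)] If $f:X\to Y$ is above a composite $vu$, there is a unique
  vertical map $m:\push u X\to\pull v Y$ such that $f=\rho m\lambda$.
\end{itemize}
Taking $v$ or $u$ to be an identity, we get for every map $f$ two
vertical maps $\pushfact f$ and $\pullfact f$, characterized by
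\begin{equation}\label{eq:parts}
  f=\pushfact f\,\lambda=\rho\,\pullfact f .
\end{equation}
Both equal $f$ when $f$ is vertical. For $u:A\to B$, the functors
$\push u:\E_A\to\E_B$ and $\pull u:\E_B\to\E_A$ are characterized on
maps by
\begin{equation}\label{eq:functors}
  \push u(k)\,\lambda=\lambda\,k,\qquad
  \rho\,\pull u(\ell)=\ell\,\rho ,
\end{equation}
and the correspondence $\pushfact f\leftrightarrow\pullfact f$ makes
$\push u$ left adjoint to $\pull u$. Finally, a commutative square
\begin{equation}\label{eq:base}
  \begin{tikzcd}
    A \ar[r,"v"] \ar[d,"{u'}"'] & C \ar[d,"u"] \\
    C' \ar[r,"{v'}"'] & B
  \end{tikzcd}
\end{equation}
of $\B$ has a \emph{mate}, whose component at $Y\in\E_C$ is the
vertical map $\mu_Y:\push{u'}\pull v Y\to\pull{v'}\push u Y$
characterized by
\begin{equation}\label{eq:mate}
  \rho\,\mu_Y\,\lambda=\lambda\,\rho\;:\;\pull v Y\to\push u Y .
\end{equation}

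\begin{lemma}[Pentagon]\label{lem:pentagon}
  Let $q:X\to Y$, $j:Y\to Y'$, $i:X\to X'$ and $r:X'\to Y'$ be maps
  of~$\E$ with $jq=ri$, lying respectively above the sides
  $v,u,u',v'$ of \eqref{eq:base}. Then this diagram commutes
  in~$\E_{C'}$:
  \begin{equation}\label{eq:pentagon}
    \begin{tikzcd}[column sep=large]
      \push{u'}X \ar[r,"{\push{u'}(\pullfact q)}"]
        \ar[d,"{\pushfact i}"']
      & \push{u'}\pull v Y \ar[r,"{\mu_Y}"]
      & \pull{v'}\push u Y \ar[d,"{\pull{v'}(\pushfact j)}"] \\
      X' \ar[rr,"{\pullfact r}"'] & & \pull{v'}Y'
    \end{tikzcd}
  \end{equation}
\end{lemma}
\begin{proof}
  By (U), it suffices to compare the two paths after composing with
  $\lambda$ and~$\rho$. Equations \eqref{eq:functors}, \eqref{eq:mate}
  and \eqref{eq:parts} give
  \[
    \rho\,\pull{v'}(\pushfact j)\,\mu_Y\,\push{u'}(\pullfact q)\,\lambda
    =\pushfact j\,\rho\,\mu_Y\,\lambda\,\pullfact q
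    =\pushfact j\,\lambda\,\rho\,\pullfact q
    =jq=ri
    =\rho\,\pullfact r\,\pushfact i\,\lambda . \qedhere
  \]
\end{proof}

\subsection{Weak factorization systems}

A map $j$ \emph{lifts against} a map $q$ if every commutative square
$qa=bj$ has a \emph{lift}, that is, a map $d$ with $dj=a$ and $qd=b$.
This relation is stable under composition and retracts in each
variable. A \emph{weak factorization system} $(\Lmap,\Rmap)$ consists
of a class of \emph{left maps} and a class of \emph{right maps}, each
determined from the other by the lifting relation, such that every map
is a left map followed by a right map. Both classes contain the
isomorphisms and are closed under composition and retracts.

The next lemma is \cite[2.2]{Stan}. Its proof is adapted from that of
\cite[Lemma~2.6]{CM}.

\begin{lemma}[Stanculescu]\label{lem:wfs}
  Suppose that $\B$ and each fiber carry a weak factorization system,
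  that every $\push u$ preserves left maps, and that every $\pull u$
  preserves right maps. Then the classes
  \[
    \Lmap_\E=\{f : p(f),\ \pushfact f\text{ are left maps}\},\qquad
    \Rmap_\E=\{f : p(f),\ \pullfact f\text{ are right maps}\}
  \]
  form a weak factorization system on~$\E$.
\end{lemma}
\begin{proof}
  \emph{Factorization.} Factor $p(f)=vu$ in $\B$, write
  $f=\rho m\lambda$ by (U), and factor $m=r\ell$ in its fiber. Then
  $f=(\rho r)(\ell\lambda)$ with $\ell\lambda\in\Lmap_\E$ and
  $\rho r\in\Rmap_\E$.

  \emph{Lifting.} We show that $j\in\Lmap_\E$ lifts against
  $q\in\Rmap_\E$. By \eqref{eq:parts} and stability under composition,
  we may assume that $j$ is cocartesian or vertical, and that $q$ is
  cartesian or vertical. Let $qa=bj$. If $j$ is cocartesian, choose a
  lift $h$ of the image of this square in~$\B$, and let $d$ be the map
  above $h$ with $dj=a$. Then $qd=b$, since both maps are above $p(b)$
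  and $qdj=bj$. The case where $q$ is cartesian is dual. If $j$ and
  $q$ are both vertical, then $a$ and $b$ are above the same map $u$,
  and $\pull u(q)\,\pullfact a=\pullfact b\,j$ by (U). As
  $\pull u(q)$ is a right map, this square has a lift $d$ in its
  fiber, and $\rho d$ is a lift of the original square.

  \emph{Maximality.} Suppose that $j:X\to Y$ lifts against all of
  $\Rmap_\E$. Consider first a square $ra=b\pushfact j$ in $\E_{pY}$
  with $r$ a right map. The square $r(a\lambda)=bj$ has a lift $d$,
  which is vertical because $rd=b$, and $d\pushfact j=a$ by (U). So
  $\pushfact j$ is a left map. Consider next a square $va=b\,p(j)$
  in~$\B$ with $v$ a right map. The map $\lambda j:X\to\push b Y$ is
  above $va$, so $\lambda j=\rho\tilde a$ for some $\tilde a$ above
  $a$, where $\rho:\pull v\push b Y\to\push b Y$. Since
  $\rho\in\Rmap_\E$, the square $\rho\tilde a=\lambda j$ has a lift,
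  whose image under $p$ is a lift of the given square. So $p(j)$ is a
  left map, and $j\in\Lmap_\E$. The argument for $\Rmap_\E$ is dual.
\end{proof}

\subsection{Model structures and Quillen bifibrations}

A \emph{model structure} is a triple $(\Cof,\Weq,\Fib)$ of classes of
maps, the \emph{cofibrations}, \emph{weak equivalences} and
\emph{fibrations}, such that $(\Cof\cap\Weq,\Fib)$ and
$(\Cof,\Fib\cap\Weq)$ are weak factorization systems and $\Weq$
satisfies \emph{2-out-of-3}: it contains all of $f$, $g$, $gf$ as soon
as it contains two of them. Cofibrations and fibrations lying in
$\Weq$ are \emph{acyclic}. An adjunction is \emph{Quillen} if its left
adjoint preserves cofibrations and acyclic cofibrations. By
transposing lifting problems, it is equivalent to ask that its right
adjoint preserve fibrations and acyclic fibrations.

When $\E$ and $\B$ carry model structures, $p$ is a \emph{Quillen
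bifibration} if it preserves cofibrations, fibrations and weak
equivalences, and if the three classes of~$\E$ restrict to a model
structure on each fiber.

\section{The 3-out-of-4 property}
\label{sec:criterion}

Bifibrations play no role in this section. Let $\M$ be a category with
two weak factorization systems $(\ACof,\Fib)$ and $(\Cof,\AFib)$ which
are \emph{intertwined}, meaning that $\ACof\subseteq\Cof$ and
$\AFib\subseteq\Fib$. Each class of a weak factorization system
determines the other, so any model structure of the form
$(\Cof,\Weq,\Fib)$ satisfies
\begin{equation}\label{eq:acyclic}
  \Cof\cap\Weq=\ACof,\qquad \Fib\cap\Weq=\AFib .
\end{equation}

\begin{definition}
  A \emph{mixed square} is a commutative square $jq=ri$, as in
  \eqref{eq:mixed}, with $i,j\in\Cof$ and $q,r\in\Fib$. The side $i$
  or $j$ is \emph{acyclic} if it lies in $\ACof$, and the side $q$ or
  $r$ is \emph{acyclic} if it lies in $\AFib$. The \emph{3-out-of-4
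  property} holds if every mixed square with at least three acyclic
  sides has four.
\end{definition}

\begin{proposition}\label{prop:criterion}
  The category $\M$ has a model structure with cofibrations $\Cof$ and
  fibrations $\Fib$ if and only if the 3-out-of-4 property holds.
\end{proposition}
\begin{proof}
  In a model structure, the property follows from \eqref{eq:acyclic}
  and two uses of 2-out-of-3. Conversely, assume the property and put
  \[
    \Weq=\{\,ri : i\in\ACof,\ r\in\AFib\,\}.
  \]
  The assumption and the definition of $\Weq$ are self-dual, so each
  statement that we prove comes with its dual.

  The equalities \eqref{eq:acyclic} follow from the usual retract
  argument. Clearly $\ACof\subseteq\Cof\cap\Weq$. If $f=ri$ is in
  $\Cof$, with $i\in\ACof$ and $r\in\AFib$, then lifting $f$ against
  $r$ gives $s$ with $sf=i$ and $rs=1$. So $f$ is a retract of $i$ and
  lies in $\ACof$. The second equality is dual. It remains to prove
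  2-out-of-3, which takes three mixed squares.
  \begin{enumerate}[label=(\alph*)]
  \item \emph{The class $\Weq$ is closed under composition.}
    Since $\ACof$ and $\AFib$ are, it suffices to show that
    $jq\in\Weq$ when $q\in\AFib$ and $j\in\ACof$. Factor $jq=ri$ with
    $i\in\ACof$ and $r\in\Fib$. By 3-out-of-4, $r\in\AFib$.

  \item \emph{If $j\in\ACof$ and $gj\in\Weq$, then $g\in\Weq$. Dually,
    if $t\in\AFib$ and $tf\in\Weq$, then $f\in\Weq$.}
    Write $gj=tk$ with $k\in\ACof$ and $t\in\AFib$. Lifting $j$
    against $t$ gives $h$ with $hj=k$ and $th=g$. Factor $h=ri$ with
    $i\in\ACof$ and $r\in\Fib$. In the mixed square
    $k\circ 1=r\circ(ij)$, the sides $k$, $1$ and $ij$ are acyclic. So
    $r\in\AFib$, and $g=(tr)i\in\Weq$.

  \item \emph{If $q\in\AFib$ and $gq\in\Weq$, then $g\in\Weq$.}
    Factor $g=tj$ with $j\in\Cof$ and $t\in\AFib$. The second half of
    (b) gives $jq\in\Weq$, say $jq=ri$ with $i\in\ACof$ and
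    $r\in\AFib$. By 3-out-of-4, $j\in\ACof$, and so $g\in\Weq$.
  \end{enumerate}
  Now suppose that $f$ and $gf$ are in $\Weq$, and write $f=qj$ with
  $j\in\ACof$ and $q\in\AFib$. Then $gq\in\Weq$ by (b), and
  $g\in\Weq$ by (c). Dually, if $g$ and $gf$ are in $\Weq$, then so is
  $f$. Together with (a), this is 2-out-of-3.
\end{proof}

\section{The Grothendieck construction for model structures}
\label{sec:main}

We now suppose that the basis and each fiber of the bifibration
$p:\E\to\B$ carry a model structure, and that:
\begin{itemize}[leftmargin=4.5em]
\item[(Q)] the adjunction $\push u\dashv\pull u$ is Quillen for every
  map $u$ of~$\B$.
\end{itemize}
A map $f$ of $\E$ is a \emph{total (acyclic) cofibration} if $p(f)$
and $\pushfact f$ are both (acyclic) cofibrations. It is a \emph{total
(acyclic) fibration} if $p(f)$ and $\pullfact f$ are both (acyclic)
fibrations. We write $\Cof_\E$, $\ACof_\E$, $\Fib_\E$, $\AFib_\E$ for
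these four classes. By (Q) and lemma~\ref{lem:wfs}, the pairs
$(\ACof_\E,\Fib_\E)$ and $(\Cof_\E,\AFib_\E)$ are weak factorization
systems. They are intertwined by definition, so
section~\ref{sec:criterion} applies to them.

\subsection{Main theorem}

The two conditions of Cagne and Melli\`es read as follows.
\begin{itemize}[leftmargin=4.5em]
\item[(hCon)] For every acyclic cofibration $u$ and every acyclic
  fibration $v$ of $\B$, the functors $\push u$ and $\pull v$ preserve
  and reflect weak equivalences.
\item[(hBC)] For every commutative square \eqref{eq:base} in which
  $u,u'$ are acyclic cofibrations and $v,v'$ are acyclic fibrations,
  all the components $\mu_Y$ of the mate are weak equivalences.
\end{itemize}

\begin{theorem}[Cagne--Melli\`es]\label{thm:main}
  Assume \textup{(Q)}. There is a model structure on $\E$ with
  cofibrations $\Cof_\E$ and fibrations $\Fib_\E$ if and only if
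  \textup{(hCon)} and \textup{(hBC)} hold. When it exists, it
  restricts to the given model structure on each fiber and makes $p$ a
  Quillen bifibration.
\end{theorem}

\subsection{Proof, part I: necessity}
\label{subsec:necessity}

This part follows \cite[\S4.2]{CM}. Let $(\Cof_\E,\Weq_\E,\Fib_\E)$ be
a model structure. By \eqref{eq:acyclic}, its acyclic cofibrations and
acyclic fibrations are the total ones. Hence $p$ preserves (acyclic)
cofibrations and (acyclic) fibrations. It then preserves weak
equivalences too, each being an acyclic cofibration followed by an
acyclic fibration.

A vertical map is an (acyclic) cofibration or fibration in $\E$
exactly when it is one in its fiber. The same holds for weak
equivalences. Indeed, factor a vertical map $f$ in its fiber as $ri$,
with $i$ an acyclic cofibration and $r$ a fibration. In $\E$ as in the
fiber, $f$ is a weak equivalence if and only if $r$ is an acyclic
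fibration. This proves the last sentence of the theorem.

The maps $\lambda$ above acyclic cofibrations lie in $\ACof_\E$, and
the maps $\rho$ above acyclic fibrations lie in $\AFib_\E$. So all of
them are in $\Weq_\E$. Now 2-out-of-3 in $\E$, applied to
\eqref{eq:functors}, gives (hCon), and applied to \eqref{eq:mate},
gives (hBC). \qed

\subsection{Proof, part II: sufficiency}
\label{subsec:sufficiency}

Assume (hCon) and (hBC). By proposition~\ref{prop:criterion}, it
suffices to check the 3-out-of-4 property. Take a mixed square
\eqref{eq:mixed} of $\E$ with three acyclic sides, and let
\eqref{eq:base} be its image in~$\B$. Three sides of the image are
weak equivalences, hence all four are. Thus $u,u'$ are acyclic
cofibrations and $v,v'$ are acyclic fibrations.

It follows that each of the sides $i$, $r$, $q$, $j$ is acyclic if and
only if the corresponding map among $\pushfact i$, $\pullfact r$,
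$\pullfact q$, $\pushfact j$ is a weak equivalence. By (hCon), we may
replace this list with
\[
  \pushfact i,\qquad \pullfact r,\qquad
  \push{u'}(\pullfact q),\qquad \pull{v'}(\pushfact j).
\]
These are four edges of the pentagon \eqref{eq:pentagon}, and three of
them are weak equivalences by assumption. The fifth edge $\mu_Y$ is a
weak equivalence by (hBC). By 2-out-of-3 in $\E_{C'}$, so is the
remaining edge. The fourth side of the square is therefore acyclic.
\qed

\section{Illustration and comparison}
\label{sec:illustration}

\subsection{The weak equivalences of the total category}

We never had to compare two factorizations of a map of the basis. The
independence statement on which the original proof rests
\cite[Proposition~4.10]{CM} can now be read off from the theorem.

\begin{corollary}\label{cor:weq}
  Assume \textup{(Q)}, \textup{(hCon)} and \textup{(hBC)}. Let
  $f:X\to Y$ be above a weak equivalence of $\B$, and let $p(f)=vu$ be
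  any factorization into an acyclic cofibration $u$ and an acyclic
  fibration~$v$. Then $f$ is a weak equivalence of $\E$ if and only if
  the vertical map $m:\push u X\to\pull v Y$ given by \textup{(U)} is
  a weak equivalence of its fiber.
\end{corollary}
\begin{proof}
  We have $f=\rho m\lambda$. By section~\ref{subsec:necessity}, the
  maps $\lambda$ and $\rho$ are in $\Weq_\E$, and $m$ is in $\Weq_\E$
  exactly when it is a weak equivalence of its fiber.
\end{proof}

Since $p$ preserves weak equivalences, this describes all of
$\Weq_\E$.

\subsection{Related works on the 2-out-of-3 property}

The sufficiency proof of \cite{CM} has four stages. Iterated pushes
and pulls are compared with those along composites (Lemmas~2.3 and~2.4
and Corollary~2.5 there). Independence of the factorization is proved
above acyclic cofibrations and acyclic fibrations, by identifying
units and counits with mates (Lemmas~4.8 and~4.9). It is extended to
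all weak equivalences by passing through a third factorization
(Proposition~4.10). Finally, 2-out-of-3 is obtained by decomposing the
vertical part of a composite into three maps (Proposition~4.11).

Only that last decomposition is needed here, in the special case which
forms the long path of the pentagon. The rest is replaced by steps
(a)--(c) of proposition~\ref{prop:criterion}. These consist of one
factorization each and a single lift, and involve no fibers. We use
neither the isomorphisms $\push{(vu)}\simeq\push v\push u$ and
$\pull{(vu)}\simeq\pull u\pull v$ nor any unit or counit. Each of
(hCon) and (hBC) enters the sufficiency proof at one point, and one
argument covers all four sides of the square.

Earlier recognition criteria overlap with the steps of
proposition~\ref{prop:criterion}. Sattler's \emph{span property}
\cite[\S2]{Sattler} is the instance of 3-out-of-4 used in~(b), and his
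\emph{exchange} of acyclic fibrations with acyclic cofibrations is
what (a) establishes. Di, Li and Liang \cite{DLL} obtain the
cancellation rules~(b) by means of pushouts and pullbacks. The
criteria of these two papers are sufficient but not necessary, so they
cannot give theorem~\ref{thm:main}, which covers every model structure
already when $\B$ is a point. The closest result is that of Cavallo
and Sattler \cite[\S3]{CS}, who work in a finitely complete and
cocomplete category. They reduce 2-out-of-3 to a list of conditions,
which includes cancellation rules for acyclic maps and the requirement
that every factorization of a weak equivalence, in either system, has
both factors acyclic. For a bifibration, that requirement is again an
independence statement like corollary~\ref{cor:weq}. With
proposition~\ref{prop:criterion}, none of these conditions has to be
checked separately.

\end{document}
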